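\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\VF}{\mathrm{VF}}
\newcommand{\VG}{\mathrm{VG}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Dis}{\mathrm{Dis}}
\newcommand{\ac}{\overline{\mathrm{ac}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cCexp}{\mathscr{C}^{\mathrm{exp}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
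\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title[Exact stationary phase and wave front sets]{Exact stationary phase and wave front sets in the uniform non-archimedean setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact stationary phase principle for distributions of $\cCexp$-class, uniformly in definable families and in non-archimedean local fields of characteristic zero or of large positive characteristic. One Lagrangian variety controls such a distribution at all scales: the Fourier transform of the distribution, cut off to any box, vanishes at a given frequency unless the corresponding cell of phase space meets the variety. The cells have the least size allowed by the uncertainty principle, and need to be dilated only for finitely many residue characteristics. This is a non-asymptotic and Fourier invariant strengthening of wave front holonomicity. We also determine, uniformly in the field, which families of sets are wave front sets of $\cCexp$-class distributions. In the final section we show by examples that several natural further strengthenings are false.
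\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The wave front set is an asymptotic invariant. It records the directions in which the localized Fourier transforms of a distribution fail to die out. It does not say how soon they die out in the other directions, nor how this depends on the cut-off. Over a non-archimedean field these transforms vanish exactly, so one can ask where they vanish at each finite scale. We study this question for the distributions that arise from uniform $p$-adic integration, and find that a single algebraic variety governs all scales.

\subsection{}
Let $F$ be a non-archimedean local field with valuation ring $\cO$ and uniformizer $\varpi$, and let $\psi$ be an additive character which is trivial on $\varpi\cO$ but not on $\cO$. Let $u$ be a distribution on an open subset of $F^n$, and $\Lambda\subset F^\times$ an open subgroup of finite index. Following Heifetz \cite{Hei}, $u$ is $\Lambda$-smooth at $(x_0,\xi_0)$, where $\xi_0\ne0$, if this point has a neighborhood $U\times V$ such that, for each Schwartz-Bruhat function $\varphi$ on $U$, the Fourier transform $\cF(\varphi u)$ vanishes on $\lambda V$ for all large $\lambda\in\Lambda$. The remaining points form the wave front set $\WF_\Lambda(u)$.

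Hrushovski and Kazhdan \cite[Section 11]{HK} showed that definable distributions are generically smooth. Aizenbud and Drinfeld \cite{AD} showed that Fourier transforms of algebraic measures are $\WF$-holonomic, meaning that their wave front sets lie in finite unions of conormal bundles. Cluckers, Halupczok, Loeser and Raibaut introduced the distributions of $\cCexp$-class and proved that the wave front set of such a distribution is the complement of the zero locus of a $\cCexp$-class function, uniformly in $F$ and in families \cite[Theorem 3.4.1]{CHLR}. The closest earlier work is that of Aizenbud and Cluckers \cite{AC}. Using resolution of singularities, they proved that all $\cCexp$-class distributions are $\WF$-holonomic, also uniformly. They characterized the smooth loci of these distributions, and left open the corresponding question for wave front sets. For a real counterpart of holonomicity see \cite{ACRS}.

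\medskip
We now describe our results. For $r\in\ZZ^n$ put $B_r=\prod_l\varpi^{r_l}\cO$. The annihilator of $B_r$ is $B_{1-r}$. Whether $\cF(\one_{x+B_r}u)(\xi)$ vanishes depends only on the \emph{cell} $(x+B_r)\times(\xi+B_{1-r})$. Our main result, Theorem \ref{thm:main}, attaches to a $\cCexp$-class distribution $u$ an exact Lagrangian variety $L$ such that, for all $x$, $\xi$ and $r$,
\begin{equation}\label{eq:intro}
\cF(\one_{x+B_r}u)(\xi)\neq0\quad\Longrightarrow\quad (x+B_r)\times(\xi+B_{1-r})\ \text{ meets }\ L(F).
\end{equation}
For finitely many residue characteristics the cell must be dilated by the inverse of a fixed integer. The equations of $L$ do not depend on $F$, $\psi$ or $r$, and they depend polynomially on the parameters of a family.

Thus, away from the asymptotic cone of $L$, the unspecified neighborhoods and thresholds in the definition of $\Lambda$-smoothness are replaced by one explicit condition, at the finest resolution at which the question makes sense. Letting $\xi$ tend to infinity gives a new proof of the holonomicity theorem of \cite{AC} in the algebraic language, without resolution of singularities. Property (\ref{eq:intro}) is strictly stronger than $\WF$-holonomicity, which for instance puts no condition on a locally constant function. It also passes to all partial Fourier transforms of $u$, whether or not $u$ is of $\cCexp$-class (Corollary \ref{cor:fourier}). So it gives a Fourier invariant notion of holonomicity, as sought in \cite{AD}, which does not refer to definability.

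\medskip
Section \ref{sec:boxes} contains the geometric input. We show that a point of least transcendence degree in a box moves through the whole box along an analytic graph. This is inspired by the t-stratifications of Halupczok \cite{Hal}, and its one-variable case is a form of the Jacobian property of \cite{CL}. We give direct proofs, since we need boxes with arbitrary side lengths and linear combinations with arbitrary coefficients. Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

In Section \ref{sec:WF} we complete \cite[Theorem 3.4.1]{CHLR} to an equivalence (Theorem \ref{thm:WF}). The construction in the converse direction is a single formula, valid for all fields and parameters at once. It uses a non-archimedean version of the wave packets of C\'ordoba and Fefferman \cite{CF}.

In Section \ref{sec:ex} we show that neither the dilation nor the restriction on the characteristic can be removed, and that the extension of (\ref{eq:intro}) to cells of arbitrary symplectic lattices is false. We also answer a question from \cite[Example 3.4.6]{CHLR}: the wave front set of the push-forward of a smooth distribution under a polynomial map need not be definable.

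\section{Algebraic functions on boxes in henselian fields}\label{sec:boxes}

We follow the conventions of \cite[Section 3.2]{CHLR} and \cite[Section 1.2]{CGH}. In particular $\Loc_M$ consists of the non-archimedean local fields of characteristic $0$ or at least $M$, each with a uniformizer $\varpi$. Definability refers to the generalized Denef-Pas language. Its sorts are the valued field $\VF$, the value group $\VG$ and the residue rings $\RF_N=\cO/N\cM$, where $\cM$ is the maximal ideal, and it has maps $\ord$ and $\ac_N$. We call the sorts other than $\VF$ \emph{auxiliary}.

\subsection{Ultraproducts}\label{sec:ultra}
Let $K$ be a nonprincipal ultraproduct of fields $F_\nu\in\Loc_\nu$, $\nu\geq1$. It is henselian of characteristic zero. The words ``almost all $\nu$'' refer to the ultrafilter. With $N$ running over the ordinary positive integers, put
$$
\cO'=\bigcup_N N^{-1}\cO_K,\qquad \cM'=\bigcap_N N\cM_K.
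$$
Then $\cO'$ is a henselian valuation ring with maximal ideal $\cM'$, and its residue field $\kappa$ has characteristic zero. Throughout Sections \ref{sec:boxes} and \ref{sec:main}, $|\cdot|$ denotes the valuation of $\cO'$, written multiplicatively, while $\ord$ denotes that of $\cO_K$. Write $a\sim b$ if $a=b$ or $|a-b|<|b|$. This holds if and only if $a$ and $b$ have the same $\ord$ and the same $\ac_N$ for all $N$. A \emph{disc} is a set $a+\pi\cO'$ with $\pi\in K^\times$.

For a subfield $k$ of $K$, let $\widetilde k$ be its relative algebraic closure in $K$. By \emph{$k$-definable} we mean definable with parameters from $k$ and from the auxiliary sorts. Write $w\equiv_k w'$ if the tuples $w$ and $w'$ lie in the same $k$-definable sets. We use elimination of valued field quantifiers (\cite{Rid}, \cite[Theorem 5.1.2]{CH}) in the following form.

\begin{itemize}
\item[(QE)] For a $k$-definable set $X\subset K^m$ there are $N$ and finitely many polynomials $p_i$ over $k$ such that whether $w\in X$ depends only on the values $\ord p_i(w)$ and $\ac_N p_i(w)$.
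\end{itemize}

\begin{lem}\label{lem:dcl}
The $k$-definable elements of $K$ are exactly those of $\widetilde k$.
\end{lem}
\begin{proof}
If $b$ is transcendental over $k$, then by (QE) every $k$-definable set containing $b$ is a neighborhood of $b$. If $b$ is algebraic, let $C$ be a finite $k$-definable set of least size containing $b$, and let $e$ be the mean of its elements. By minimality $c-e\sim b-e$ for all $c\in C$. As $\kappa$ has characteristic zero, summing gives $0\sim\#C\cdot(b-e)$. So $b=e$ is $k$-definable.
\end{proof}

Consequently, if $w\equiv_k w'$, then $f(w)\mapsto f(w')$, with $f$ running over the $k$-definable functions, is a $k$-isomorphism $\tau:\widetilde{k(w)}\to\widetilde{k(w')}$. It satisfies $\tau(b)\sim b$ for all $b$, because $\ord b$ and $\ac_Nb$ are allowed as parameters.

\subsection{Discs without algebraic points}
By \cite{Kap} (see also \cite{Poo}), the valued field $(K,|\cdot|)$ embeds in a Hahn field $\KK=\bar\kappa((\Gamma))$, where $\bar\kappa$ is an algebraic closure of $\kappa$ and $\Gamma$ is a divisible ordered group. Let $\cR=\bar\kappa[T]((\Gamma))$ be the ring of series $h=\sum_\gamma h_\gamma(T)\epsilon^\gamma$ with polynomial coefficients and well-ordered support. Put $\|h\|=|\epsilon^\gamma|$ for the least $\gamma$ in the support, let $\cR^{\circ\circ}=\{h\mid\|h\|<1\}$, and let $h'$ be the derivative in $T$.

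By Neumann's lemma \cite{Neu}, a power series over $\bar\kappa$ in finitely many variables can be evaluated at elements of $\cR^{\circ\circ}$, and $h\in\cR$ can be evaluated at any $s\in\cO'$. For $s,s'\in\cO'$ we have the following.

\begin{itemize}
\item[(R1)] $|h(s)|\le\|h\|$, with equality outside finitely many residue classes.
\item[(R2)] $\|h'\|\le\|h\|$ and $|h(s)-h(s')|\le\|h'\|\,|s-s'|$. In particular, if $h'\in c(1+\cR^{\circ\circ})$ with $c\in K$, then $h(s)-h(s')\sim c(s-s')$.
\end{itemize}
For (R1), look at the leading coefficient. For (R2), note that the constant $h_\gamma$ contribute nothing to $h(s)-h(s')$, and that the other $h_\gamma$ have nonzero derivative. The last assertion follows by considering $h-cT$.

\begin{prop}\label{prop:disc}
Let $k=\widetilde k$, and let $D=a+\pi\cO'$ be a disc disjoint from $k$. Then $t\equiv_k a$ for all $t\in D$. Let $\tau_t$ be the resulting embedding of $K_0=\widetilde{k(a)}$ in $K$, and let $\partial$ be the $k$-derivation of $K_0$ with $\partial a=1$. For each $b\in K_0$ there is a unique $h_b\in\cR$ such that $h_b(s)=\tau_{a+\pi s}(b)$ for all $s\in\cO'$, and
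$$
h_b\in b(1+\cR^{\circ\circ}),\qquad h_b'=\pi h_{\partial b}.
$$
In particular $\tau_t(b)-b\sim(t-a)\partial b$, and $|\pi\partial b|<|b|$ if $b\ne0$.
\end{prop}
\begin{proof}
Let $p\in k[X]$ be nonzero. Scale $p(a+\pi T)$ to have Gauss norm $1$, and let $m$ be the degree of its reduction. If $m\ge1$, the reduction of its $(m-1)$-th derivative has degree one. By Hensel's lemma $p^{(m-1)}$ then has a root in $D$, and this root lies in $k$, which is impossible. So $m=0$ and $p(t)\sim p(a)$ on $D$. By (QE), $t\equiv_ka$.

Uniqueness of $h_b$ follows from (R1). The elements $b$ for which $h_b$ exists form a ring $A$ containing $k[a]$, and $b\mapsto h_b$ is a homomorphism. For $b\in A$ we have $h_b(s)\sim b$ for all $s$, so $h_b\in b(1+\cR^{\circ\circ})$ by (R1). Hence $h_b$ is invertible if $b\neq0$, and $A$ is a field. It has two closure properties.

(i) Let $b\in K_0\cap\cO'$ be a root of a monic polynomial $p=\sum a_iX^i$ over $A\cap\cO'$ with $|p'(b)|=1$. Then $b\in A$. Indeed, $\sum h_{a_i}X^i$ is congruent to $p$ modulo $\cR^{\circ\circ}$, so the formal implicit function theorem gives it a root $h\in b+\cR^{\circ\circ}$. Both $h(s)$ and $\tau_{a+\pi s}(b)$ are roots of $\sum h_{a_i}(s)X^i$, and they lift the same simple root of its reduction. So they are equal.

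(ii) If $b\in K_0^\times$ and $c=b^m\in A$, then $b\in A$. Indeed, define $h=b\,(h_c/c)^{1/m}$ by the binomial series. Then $h(s)/\tau_{a+\pi s}(b)$ is a root of unity with residue $1$, hence equals $1$.

The field $K_0$ is henselian and algebraic over $A$. By (i), $A$ is henselian and has the same residue field as $K_0$. So any $b\in K_0^\times$ satisfies $b^m\sim c$ for some $m\geq1$ and $c\in A$. Write $b^m/c=e^m$ with $e\in K_0$ and $e\sim1$. By (ii), $b/e\in A$. Thus $K_0$ is an immediate algebraic extension of a henselian field of residue characteristic zero, and $K_0=A$ by Ostrowski's theorem.

Finally, $b\mapsto h_b'$ and $b\mapsto\pi h_{\partial b}$ are $k$-derivations from $K_0$ to $\cR$ which agree at $a$, so they coincide. The last two assertions follow from (R2) and from $|\pi\partial b|=\|(h_b-b)'\|$.
\end{proof}

\subsection{Points of least transcendence degree}\label{sec:least}
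Let $k=\widetilde k$, and let $P=D_1\times\dots\times D_m$ be a product of discs $D_j=a_j+\pi_j\cO'$. No definability is required of $P$. Choose $z\in P$ for which the transcendence degree $d$ of $k(z)$ over $k$ is minimal, and put $K_0=\widetilde{k(z)}$.

Suppose that $z_I=(z_i)_{i\in I}$ is a transcendence basis of $K_0$ over $k$, and let $\partial_i$, $i\in I$, be the associated commuting derivations. Call $I$ \emph{adapted} if
$$
|\pi_i\,\partial_iz_j|\le|\pi_j|\qquad\text{for all $i\in I$ and all $j$.}
$$
Adapted sets exist. Indeed, take a basis $\delta_1,\dots,\delta_d$ of the $k$-derivations of $K_0$, choose a largest $d\times d$ minor of the matrix $(\delta_iz_j/\pi_j)$, and apply Cramer's rule.

\begin{prop}\label{prop:box}
Let $I$ be adapted, and let $w\in P_I=\prod_{i\in I}D_i$.
\begin{enumerate}
\item For each $i\in I$, the disc $D_i$ contains no element algebraic over $k(w_{I\setminus\{i\}})$.
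\item One has $w\equiv_kz_I$. The resulting embedding $\tau_w:K_0\to K$ satisfies
$$
\ord(\tau_w(z_j)-z_j)\geq\min_{i\in I}\ \ord\big((w_i-z_i)\,\partial_iz_j\big)\qquad\text{for all }j.
$$
In particular $\tau_w(z)\in P$.
\item One has $|\pi_i\partial_ib|<|b|$ for all $b\in K_0^\times$ and $i\in I$.
\end{enumerate}
\end{prop}
\begin{proof}
We first prove (1) for $w=z_I$. Let $k_i$ be the relative algebraic closure of $k(z_{I\setminus\{i\}})$, and suppose that $c\in D_i\cap k_i$. By minimality of $d$, the box $P$ has no point with coordinates in $k_i$. So some $D_j$ is disjoint from $k_i$. Then $K_0=\widetilde{k_i(z_j)}$, and the $k_i$-derivation sending $z_j$ to $1$ is $(\partial_iz_j)^{-1}\partial_i$. Apply Proposition \ref{prop:disc} to $D_j$ and $b=z_i-c$. We get
$$
|\pi_j/\partial_iz_j|<|z_i-c|\le|\pi_i|,
$$
which contradicts adaptedness.

So Proposition \ref{prop:disc} applies to $D_i$ and $k_i$. It gives (3), and it gives (2) whenever $w$ differs from $z_I$ only in the $i$-th coordinate. For such $w$, the point $\tau_w(z)\in P$ again has transcendence degree $d$. The set $I$ is adapted for it, because $\tau_w$ respects the derivations and the classes for $\sim$. We can therefore repeat the argument from $\tau_w(z)$. Changing one coordinate at a time gives (1) and (2) in general.
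\end{proof}

\section{Stationary phase for distributions of $\cCexp$-class}\label{sec:main}

\subsection{}\label{sec:recall}
We recall what we need about the $\cCexp$-class. The notation $\Loc'_M$ indicates that a character $\psi$ as in the introduction is chosen as well, and ``$F\in\Loc'_{\gg1}$'' means ``$F\in\Loc'_M$ for some sufficiently large $M$''. A $\cCexp$-function is a finite sum of terms
\begin{equation}\label{eq:term}
z\longmapsto H(z)\sum_{\eta\in A_z}\psi\big(g(z,\eta)+e(z,\eta)/m\big).
\end{equation}
Here $A_z$ is a definable family of subsets of a product of residue rings, and $g$ and $e$ are definable with values in $\VF$ and $\RF_m$. The function $H$ is a sum of products of constants depending on the size $q$ of the residue field, of cardinalities of such families, and of functions $\alpha$ and $q^\alpha$ with $\alpha$ definable and $\ZZ$-valued \cite[Section 1.2]{CGH}. The zero set of a $\cCexp$-function is called a $\cCexp$-locus.

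Let $Y$ and $W\subset Y\times\VF^n$ be definable, and let $E\in\cCexp(W\times\ZZ)$. Write $\Dis(E,Y)_F$ for the set of $y\in Y_F$ for which $W_{F,y}$ is a strict $C^1$ submanifold of $F^n$ and carries a distribution $u_{F,y}$ with the following property. For $x\in W_{F,y}$ and $r\in\ZZ$, the value $E_F(y,x,r)$ is $u_{F,y}(\one_{B_r(x)\cap W_{F,y}})$ if $B_r(x)\cap W_{F,y}$ is compact, and is zero otherwise. Here $B_r(x)=x+\varpi^r\cO^n$. The family $(u_{F,y})$ is called a distribution of $\cCexp$-class. The following facts hold for $F\in\Loc'_{\gg1}$.

\begin{itemize}
\item[(a)] A parametric integral of a $\cCexp$-function agrees with a $\cCexp$-function wherever it converges absolutely \cite[Theorem 4.1.1]{CH}. As in \cite[Section 3.3]{CHLR}, this includes integration against the canonical measure $\mu_W$ of a definable manifold $W$.
\item[(b)] Conditions given by $\cCexp$-loci include the definable conditions, and are stable under conjunction, disjunction and universal quantification \cite[Proposition 1.3.1]{CGH}.
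\item[(c)] For $\varphi\in\cCexp(W)$, there is a $\cCexp$-function on $Y$ which equals $u_{F,y}(\varphi_{F,y})$ whenever $y\in\Dis(E,Y)_F$ and $\varphi_{F,y}$ is Schwartz-Bruhat \cite[Proposition 3.3.4]{CHLR}.
\end{itemize}

\subsection{Cells and Lagrangian varieties}
For $r\in\ZZ^n$ put $\Pi_r=B_r\times B_{1-r}\subset F^{2n}$, with $B_r=\prod_l\varpi^{r_l}\cO$ as before. An integer $r$ stands for $(r,\dots,r)$.

\begin{defn}
Let $u$ be a distribution on a strict $C^1$ submanifold $W$ of $F^n$. For $z=(x,\xi)\in F^{2n}$ and $r\in\ZZ^n$ such that $(x+B_r)\cap W$ is compact, put
$$
\widehat u(z,r)=u\big(v\mapsto\one_{x+B_r}(v)\,\psi(\xi\cdot v)\big).
$$
Let $N$ be a positive integer which is nonzero in $F$. Say that $u$ is \emph{$N$-concentrated} on a set $L\subset F^{2n}$ if $z+N^{-1}\Pi_r$ meets $L$ whenever $\widehat u(z,r)$ is defined and nonzero.
\end{defn}

A \emph{system} is a finite tuple $f$ of polynomials in $\ZZ[y,x,t]$. Here $y$ stands for the $\VF$-coordinates on $Y$, $x=(x_1,\dots,x_n)$, and $t$ is one further variable. Given $y$ over a field $F$, let $Z(f)_y\subset\Aff^{n+1}_F$ be the smooth variety on which the $f_i$ vanish and have linearly independent differentials in $(x,t)$. Put
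$$
L(f)_{F,y}=\left\{(x,\xi)\in F^{2n}\ \middle|\ \begin{array}{l}\text{for some $t\in F$, the point $(x,t)$ is a critical}\\ \text{point of the function $t+\xi\cdot x$ on $Z(f)_y$}\end{array}\right\}.
$$
The triples $(x,t,\xi)$ occurring here are the $F$-points of a smooth variety, which is empty or of dimension $n$, and on which $\xi\cdot dx=-dt$. So $L(f)_{F,y}$ is the image of an exact Lagrangian immersion. For example, the system $t-g(x)$ gives the graph of $-dg$. If $f$ consists of $t$ and of polynomials not involving $t$, then $L(f)_{F,y}$ is the conormal bundle of a smooth subvariety of $\Aff^n$, and we call $f$ a \emph{conormal system}. For a finite set $\Sigma$ of systems, let $L(\Sigma)_{F,y}$ be the union of the $L(f)_{F,y}$ with $f\in\Sigma$.

The next theorem is our main result.

\begin{thm}[Exact stationary phase]\label{thm:main}
Let $Y$ and $W\subset Y\times\VF^n$ be definable sets, and let $E$ be in $\cCexp(W\times\ZZ)$. There are a finite set $\Sigma$ of systems and integers $M>N>0$ such that, for all $F\in\Loc'_M$ and all $y\in\Dis(E,Y)_F$, the distribution $u_{F,y}$ is $N$-concentrated on $L(\Sigma)_{F,y}$.

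In particular, if the residue characteristic of $F$ does not divide $N$, then every cell $z+\Pi_r$ with $\widehat u_{F,y}(z,r)\ne0$ contains a point of $L(\Sigma)_{F,y}$.
\end{thm}

\begin{proof}
Enumerate the systems as $f^1,f^2,\dots$, and suppose that the theorem fails. For each $\nu$ we then find $F_\nu\in\Loc'_{\nu+1}$, $y_\nu\in\Dis(E,Y)_{F_\nu}$, $z^0_\nu$ and $r_\nu$ such that $u_\nu=u_{F_\nu,y_\nu}$ satisfies $\widehat u_\nu(z_\nu^0,r_\nu)\ne0$, while $z_\nu^0+(\nu!)^{-1}\Pi_{r_\nu}$ misses $L(f^i)_{F_\nu,y_\nu}$ for all $i\le\nu$.

Pass to an ultraproduct $K$ as in Section \ref{sec:ultra}. We obtain $y$, $z^0=(x^0,\xi^0)$ and $r$, and elements $\pi_l=\varpi^{r_l}$ and $\pi_{n+l}=\varpi/\pi_l$ for $l\le n$. The product of discs
$$
P=z^0+\prod_{j=1}^{2n}\pi_j\cO'=\bigcup_N\,(z^0+N^{-1}\Pi_r)
$$
misses $L(f)_{K,y}$ for every system $f$. We shall contradict this.

Let $k=\widetilde{\QQ(y)}$. Choose $z=(x,\xi)\in P$ of least transcendence degree $d$ over $k$, and take $K_0$, an adapted set $I$ and the embeddings $\tau_w$ as in Section \ref{sec:least}. Objects defined over $K$ have representatives over almost all $F_\nu$, which we denote by the same letters. Statements involving $\psi$ are to be read in $F_\nu$, for almost all $\nu$.

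\medskip
\emph{Step 1. A test function based at $z$.}
Choose $N$ with $z\in z^0+N^{-1}\Pi_r$. The function $\psi((\xi-\xi^0)\cdot v)$ is constant on the cosets of $NB_r$. Hence $\one_{x^0+B_r}(v)\psi(\xi^0\cdot v)$ is a linear combination of the functions $\one_{x+a+NB_r}(v)\psi(\xi\cdot v)$ with $x+a\in x^0+B_r$. So $u_\nu$ is nonzero on one of these. Fix such an $a$, with nonzero coordinates, and put $\Delta=a+NB_r$.

Since $a\in N^{-1}B_r$, the box $\Delta$ is determined, through a fixed formula, by the auxiliary parameters $r$, $\ord a_l$ and $\ac_{N^2}(a_l)$. By (c), the expression
$$
\Phi(x',\xi')=u_\nu\big(v\mapsto\one_{x'+\Delta}(v)\,\psi(\xi'\cdot v)\big)
$$
is given, wherever it is defined, by one fixed $\cCexp$-function of $(x',\xi')$, of $y$ and of these auxiliary parameters. We have $\Phi(z)\ne0$. As $\Delta\subset N^{-1}B_r$, we also have
\begin{equation}\label{eq:quasi}
\Phi(x',\xi')=\psi\big(x\cdot(\xi'-\xi)\big)\,\Phi(z)\qquad\text{for }(x',\xi')\in z+N\Pi_r.
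\end{equation}

\emph{Step 2. Choice of a phase.}
By Lemma \ref{lem:dcl} there is a $k$-definable map $\sigma$ with $\sigma(z_I)=z$. On $P_I$ it is given by $\sigma(w)=\tau_w(z)$. By Proposition \ref{prop:box}(2) and adaptedness, there is an integer $N_1>0$ such that $\sigma$ maps the definable box
$$
Q=z_I+N_1\prod_{i\in I}\pi_i\cO_K
$$
into $z+N\Pi_r$.

Write $\Phi$ as a sum of terms (\ref{eq:term}). All points of $Q$ lie in the same $k$-definable sets. So all definable data in these terms, other than the $\VF$-valued functions $g$, are constant on $\sigma(Q)$. This is a first order statement, so it holds in almost all $F_\nu$. There, $\Phi\circ\sigma$ is on $Q$ a finite linear combination, with constant coefficients, of functions $\psi(g(\sigma(w),\eta))$.

By (\ref{eq:quasi}), the function $\Phi(\sigma(w))\psi(-x\cdot\tau_w(\xi))$ is a nonzero constant on $Q$. Hence for one of the finitely many $g$, and for some $\eta=\eta_\nu$,
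\begin{equation}\label{eq:nonzero}
\int_Q\psi(\theta(w))\,|dw|\ne0,\qquad\text{where }\theta(w)=g(\sigma(w),\eta)-x\cdot\tau_w(\xi).
\end{equation}
We may take $g$ to be the same for almost all $\nu$. The $\eta_\nu$ define an auxiliary parameter $\eta$ in $K$. So $g_0=g(z,\eta)$ lies in $K_0$, and $\theta(w)=\tau_w(g_0)-x\cdot\tau_w(\xi)$.

\medskip
\emph{Step 3. The phase is almost stationary.}
Consider the differential form
$$
\beta=dg_0-x\cdot d\xi\ \in\ \Omega_{K_0/k},
$$
and put $\beta_i=\beta(\partial_i)\in K_0$. We claim that
\begin{equation}\label{eq:small}
|\pi_i\beta_i|\le|\varpi|\qquad\text{for all }i\in I.
\end{equation}

Suppose that this fails for $i$, and let $w\in Q$. By Proposition \ref{prop:box}(1), we can apply Proposition \ref{prop:disc} to the disc $w_i+\pi_i\cO'$ and the relative algebraic closure of $k(w_{I\setminus\{i\}})$. For $b\in K_0$, write $h_b$ for the series attached to $\tau_w(b)$. Along the $i$-th coordinate line through $w$, the function $\theta$ is given by $h=h_{g_0}-\sum_lx_lh_{\xi_l}$, and
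$$
h'=\pi_ih_{\beta_i}+\sum_l(h_{x_l}-x_l)\,h_{\xi_l}'.
$$
Since $\sigma(P_I)\subset P$, property (R1) gives $\|h_{x_l}-x_l\|\le|\pi_l|$. Also $\|h'_{\xi_l}\|=|\pi_i\partial_i\xi_l|\le|\pi_{n+l}|$. So the sum over $l$ has norm at most $|\varpi|$, and therefore $h'\in\pi_i\beta_i(1+\cR^{\circ\circ})$. By (R2),
$$
\ord\big(\theta(w')-\theta(w)\big)=\ord\beta_i+\ord(w_i'-w_i)
$$
whenever $w,w'\in Q$ differ only in the $i$-th coordinate. Moreover $\ord(N_1\pi_i\beta_i)\le0$, because $|\pi_i\beta_i|>|\varpi|$.

Both statements hold in almost all $F_\nu$. There, $\theta$ maps each $i$-th coordinate line of $Q$ onto a ball of valuative radius at most $0$, multiplying distances, and hence Haar measure, by a constant. The integral of $\psi$ over such a ball is zero. This contradicts (\ref{eq:nonzero}) and proves the claim.

\medskip
\emph{Step 4. Isotropy in the residue field.}
We have $d\beta=\omega:=\sum_ld\xi_l\wedge dx_l$, so that $\omega(\partial_i,\partial_{i'})=\partial_i\beta_{i'}-\partial_{i'}\beta_i$. By (\ref{eq:small}) and the \emph{strict} inequality in Proposition \ref{prop:box}(3),
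$$
|\pi_i\pi_{i'}\,\omega(\partial_i,\partial_{i'})|<|\varpi|\qquad\text{for }i,i'\in I.
$$
For $i\in I$ let $v_i\in(\cO')^{2n}$ have coordinates $v_{ij}=\pi_i\partial_iz_j/\pi_j$. As $\pi_l\pi_{n+l}=\varpi$, the standard symplectic pairing of $v_i$ and $v_{i'}$ equals $\pi_i\pi_{i'}\omega(\partial_i,\partial_{i'})/\varpi$, up to sign. Hence the reductions of the $v_i$ span an isotropic subspace of $\kappa^{2n}$, of dimension $d$.

Every Lagrangian subspace projects isomorphically onto a coordinate Lagrangian subspace \cite[\S41]{Arn}. So there is a set $J$ of $d$ indices, containing no pair $\{l,n+l\}$, such that the matrix $(v_{ij})_{i\in I,j\in J}$ is invertible over $\cO'$. In particular the $dz_j$ with $j\in J$ form a basis of $\Omega_{K_0/k}$. Write
$$
\beta=\sum_{j=1}^{2n}b_j\,dz_j,\qquad b_j\in K_0,\quad b_j=0\text{ for }j\notin J.
$$
Then $\pi_i\beta_i=\sum_{j\in J}v_{ij}\pi_jb_j$. By (\ref{eq:small}), $|\pi_jb_j|\le|\varpi|$ for all $j$.

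\medskip
\emph{Step 5. Correcting the point.}
Put
$$
x_l^*=x_l+b_{n+l},\qquad \xi_l^*=\xi_l-b_l,\qquad g^*=g_0-\sum_{l\le n}b_lx_l.
$$
Since $|b_{n+l}|\le|\pi_l|$ and $|b_l|\le|\pi_{n+l}|$, the point $z^*=(x^*,\xi^*)$ lies in $P$. For each $l$, one of $b_l$ and $b_{n+l}$ is zero. Hence
$$
x^*\cdot d\xi^*=x\cdot d\xi+\sum_lb_{n+l}\,d\xi_l-\sum_lx_l\,db_l=dg_0-\sum_l(b_l\,dx_l+x_l\,db_l)=dg^*.
$$
With $t^*=g^*-x^*\cdot\xi^*$, this says that $dt^*+\xi^*\cdot dx^*=0$ in $\Omega_{K_0/k}=\Omega_{K_0/\QQ(y)}$.

Consider the variety over $\QQ(y)$ with generic point $(x^*,t^*)$. It is generically smooth, so near that point it equals $Z(f)_y$ for some system $f$. In characteristic zero, the linear relations among $dx_1^*,\dots,dx_n^*,dt^*$ in $\Omega_{K_0/\QQ(y)}$ are spanned by the differentials of the $f_i$ at $(x^*,t^*)$. Thus $z^*\in P\cap L(f)_{K,y}$, which is the desired contradiction.
\end{proof}

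\section{The wave front sets of $\cCexp$-class distributions}\label{sec:WF}

\subsection{}
From now on $|\cdot|$ is the usual norm on $F$. Let $W\subset F^n$ be a strict $C^1$ submanifold. For $x\in W$, let $I(x)$ be the first set $I$ of coordinates, in a fixed ordering, such that the projection $p_I$ maps $T_xW$ isometrically onto $F^I$. The function $I(\cdot)$ is locally constant.

Call $U=B_s(x)\cap W$ a \emph{chart ball} if $I(\cdot)$ has a constant value $I$ on $U$ and $p_I$ maps $U$ isometrically onto a ball of valuative radius $s$. By strict differentiability, this holds for each $x\in W$ once $s$ is large. On a chart ball, $\mu_W$ corresponds to Haar measure.

We identify $T_x^*W$ with $F^{I(x)}\subset F^n$, so that $T^*W\subset F^{2n}$. Wave front sets can be computed in any chart \cite[2.8.6]{CHLR}, and we use the charts $p_I$. For a chart ball $U=B_s(x)\cap W$ and $\xi\in F^{I(x)}$, we then have $\cF(\one_Uu)(\xi)=\widehat u((x,\xi),s)$.

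\subsection{Asymptotic cones}
For $L\subset F^{2n}$, let $L^\infty$ be the set of $(x,\xi)$ such that $(x,\xi,0)$ lies in the closure of
$$
\{(x',\epsilon\xi',\epsilon)\mid(x',\xi')\in L,\ \epsilon\in F^\times\}.
$$

\begin{lem}\label{lem:cone}
If $u$ is $N$-concentrated on $L$, then $\WF_\Lambda(u)\subset L^\infty$ for every open subgroup $\Lambda\subset F^\times$ of finite index.
\end{lem}
\begin{proof}
Let $(x_0,\xi_0)\in\WF_\Lambda(u)$, and let $s_0$ be large. Schwartz-Bruhat functions are linear combinations of characteristic functions of chart balls. So there are $x\in B_{s_0}(x_0)$ and $s\ge s_0$ such that, for arbitrarily large $\lambda\in\Lambda$, one has $\widehat u((x,\lambda\xi),s)\ne0$ for some $\xi\in B_{s_0}(\xi_0)$. Then $L$ contains a point $(x',\xi')\in(x,\lambda\xi)+N^{-1}\Pi_s$. Taking $s_0$ large and then $\lambda$ large makes $(x',\lambda^{-1}\xi',\lambda^{-1})$ as close to $(x_0,\xi_0,0)$ as we like.
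\end{proof}

For $J\subset\{1,\dots,n\}$, let $\rho_J$ be the symplectic map which replaces $(x_l,\xi_l)$ by $(\xi_l,-x_l)$ for each $l\in J$. The next lemma is a uniform version of the familiar fact that limits of isotropic sets are isotropic; compare \cite[Section 8.3]{KS}.

\begin{lem}\label{lem:iso}
For each system $f$ and each $J$, there is a finite set $\Sigma$ of conormal systems such that $(\rho_JL(f)_{F,y})^\infty\subset L(\Sigma)_{F,y}$ for all $F\in\Loc_{\gg1}$ and all $y$.
\end{lem}
\begin{proof}
The left hand side is definable. By the ultraproduct argument used for Theorem \ref{thm:main}, it suffices to show that each $(x,\xi)\in(\rho_JL(f)_{K,y})^\infty$ lies in $L(f')_{K,y}$ for some conormal system $f'$.

Work over an algebraic closure of $\QQ(y)$. Let $V\subset\Aff^{2n+1}$ be the Zariski closure of the set of $(x',\epsilon\xi',\epsilon)$, with $\epsilon\ne0$ and $(x',\xi')$ a geometric point of $\rho_JL(f)_y$. Then $(x,\xi)$ lies on $V_0=V\cap\{\epsilon=0\}$, and $V_0$ is conic. The function $\epsilon$ is nonconstant on each component of $V$, and $\omega\wedge d\epsilon$ vanishes on the smooth locus of $V$, where $\omega=\sum d\xi_l\wedge dx_l$.

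Let $D$ be a component of the divisor of zeros of $\epsilon$ on the normalization of $V$. At a general point of $D$, write $\epsilon=vs^m$, with $v$ a unit and $s$ a local equation of $D$. Then $\omega\wedge(m\,ds+s\,dv/v)=0$, so $\omega$ restricts to zero on $D$. These divisors cover $V_0$, so $V_0$ is isotropic.

A conic isotropic subvariety of a cotangent bundle in characteristic zero lies in a finite union of conormal bundles of smooth locally closed subvarieties \cite[Lemma 3.1.3]{AD}. So $\xi$ is conormal at $x$ to one of these subvarieties. It is then also conormal to the variety over $\QQ(y)$ with generic point $x$. Local equations for that variety give $f'$.
\end{proof}

\begin{cor}\label{cor:fourier}
Let $F$ have characteristic zero, and let $u$ be any distribution on $F^n$ which is $N$-concentrated on some $L=L(\Sigma)_{F,y}$. Then the partial Fourier transform $\cF_Ju$ in the variables indexed by $J$ is $N$-concentrated on $\rho_JL$. In particular, all the $\cF_Ju$ are algebraically $\WF$-holonomic.
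\end{cor}
\begin{proof}
In one variable, the Fourier transform of $\one_{x+B_r}(v)\psi(\xi v)$ is a nonzero multiple of $\one_{-\xi+B_{1-r}}(v)\psi(xv)$. This gives the first assertion. The second follows from Lemmas \ref{lem:cone} and \ref{lem:iso}.
\end{proof}

\subsection{A characterization}
In the next theorem, the implication from (1) to (2) combines \cite[Theorem 3.4.1]{CHLR} with the holonomicity theorem of \cite{AC}, which we have just reproved. The other implication is the converse asked for in \cite{AC}, in uniform form.

\begin{thm}[Wave front sets, uniformly]\label{thm:WF}
Let $\Lambda\subset\VF$, $Y$ and $W\subset Y\times\VF^n$ be definable. Suppose, for $F\in\Loc_{\gg1}$, that $\Lambda_F$ is an open subgroup of finite index in $F^\times$ and that each $W_{F,y}$ is a strict $C^1$ submanifold of $F^n$. Let $S$ be a collection of sets $S_{F,y}\subset T^*W_{F,y}\setminus\{0\}$, indexed by $F\in\Loc'_{\gg1}$ and $y\in Y_F$. The following are equivalent.
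\begin{enumerate}
\item There is $E\in\cCexp(W\times\ZZ)$ such that, for $F\in\Loc'_{\gg1}$, one has $\Dis(E,Y)_F=Y_F$ and $\WF_{\Lambda_F}(u_{F,y})=S_{F,y}$ for all $y\in Y_F$.
\item The collection $S$ is the complement of a $\cCexp$-locus, and there is a finite set $\Sigma$ of conormal systems such that, for $F\in\Loc'_{\gg1}$ and $y\in Y_F$, the set $S_{F,y}$ is a closed $\Lambda_F$-cone in $T^*W_{F,y}\setminus\{0\}$ contained in $L(\Sigma)_{F,y}$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Wave front sets are closed $\Lambda$-cones by definition, and $S$ is the complement of a $\cCexp$-locus by \cite[Theorem 3.4.1]{CHLR}. The set $\Sigma$ is provided by Theorem \ref{thm:main} and Lemmas \ref{lem:cone} and \ref{lem:iso}.

Now assume (2). We drop $F$ and $y$ from the notation; every construction below is uniform in both. Let $\Gamma_1,\Gamma_2,\dots$ be the finitely many conormal bundles given by $\Sigma$.

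\medskip
\emph{Step 1. Wave packets.}
For $z=(x,\xi)\in T^*W$ with $m=-\ord\xi\ge1$, put $r=\lceil2m/3\rceil$. Call $z$ \emph{admissible} if $B_r(x)\cap W$ is a chart ball. In that case put
$$
C(z)=(z+\Pi_r)\cap T^*W,\qquad\phi_z(v)=\one_{B_r(x)\cap W}(v)\,\psi(-\xi\cdot(v-x)).
$$
Since $r\le m$, the integer $m$ is constant on $C(z)$. So the compact open sets $C(z)$, which we call \emph{tiles}, partition the admissible points. For $z'=(x',\xi')\in C(z)$ one has $\phi_{z'}=\psi(\xi\cdot(x'-x))\phi_z$. Write $z\approx z'$ if $z'\in C(z)$ and $\xi\cdot(x'-x)\in\cM$. This is a definable equivalence relation with open classes, and equivalent points have the same packet.

Let $U$ be a chart ball of valuative radius $s\geq1$, with coordinate set $I$, and let $\eta\in F^I$. Integrating a character over a ball shows that
\begin{equation}\label{eq:pair}
\int_U\phi_z(v)\psi(\eta\cdot v)\,\mu_W\ne0\ \Longrightarrow\ B_r(x)\cap U\neq\emptyset\ \text{ and }\ \eta-\xi\in B_{1-\max(r,s)}.
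\end{equation}
If $r>s$, the conclusion implies $x\in U$ and $(x,\eta)\in C(z)$. If $r\le s$, it implies $m\le3s/2$ and $\ord\eta\ge-3s/2$. Taking $\eta=0$, we see that a Schwartz-Bruhat function pairs nontrivially with the packets of only finitely many tiles. Taking for $U$ and $\eta$ the support and frequency of a second packet, whose value of $m$ is not larger, we see that packets of different tiles are orthogonal.

\medskip
\emph{Step 2. The distribution.}
Call a tile $C$ \emph{good} if, for some $i$, the set $C\cap\Gamma_i$ is nonempty and lies in a single class for $\approx$. For the least such $i$, let $T_C$ be this class and $\phi_C$ its packet. The union $T$ of the $T_C$ over all good tiles is definable.

By (b) there is a $\cCexp$-function $H_0$ on the admissible points which vanishes at $z$ exactly when $C(z)\cap S=\emptyset$. By (\ref{eq:term}), its complex conjugate is of $\cCexp$-class too, and there is a definable $\ZZ$-valued function $\alpha$ such that $H=q^{-\alpha}|H_0|^2$ is bounded for each $F$. Equip $T^*W$ with the product $dz$ of $\mu_W$ and Haar measure on the fibers, and define
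$$
u(\varphi)=\int_TH(z)\Big(\int_W\phi_z\varphi\,\mu_W\Big)dz=\sum_{C\text{ good}}c_C\int_W\phi_C\,\varphi\,\mu_W,\qquad c_C=\int_{T_C}H\,dz.
$$
The sum is finite by Step 1. So $u$ is a distribution, and it is of $\cCexp$-class by (a). Put $c_C=0$ for the tiles that are not good. Since $H\geq0$, we have $c_C\ne0$ if and only if $C$ is good and meets $S$.

\medskip
\emph{Step 3. $\WF_\Lambda(u)\subset S$.}
Let $(x_0,\xi_0)\in T^*W\setminus\{0\}$ lie outside $S$. Choose a chart ball $U_0\ni x_0$ and a ball $V\subset F^{I(x_0)}\setminus\{0\}$ around $\xi_0$ such that $U_0\times V$ misses $S$. Then $U_0\times\lambda V$ misses $S$ for all $\lambda\in\Lambda$.

Let $U\subset U_0$ be a chart ball and let $\eta\in\lambda V$, with $\lambda$ large in terms of $U$ and $V$. By (\ref{eq:pair}), the only tiles that can contribute to $\cF(\one_Uu)(\eta)$ lie in $U\times(\eta+B_{1-r})$, where $r=\lceil-\frac23\ord\eta\rceil$. For large $\lambda$, these tiles lie in $U_0\times\lambda V$. They miss $S$, so $\cF(\one_Uu)(\eta)=0$. Thus $u$ is $\Lambda$-smooth at $(x_0,\xi_0)$.

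\medskip
\emph{Step 4. $S\subset\WF_\Lambda(u)$.}
Let $(x_0,\xi_0)\in S\cap\Gamma_i$, where $\Gamma_i$ is the conormal bundle of $X$. For large $\lambda\in\Lambda$, the point $z=(x_0,\lambda\xi_0)$ is admissible and lies in $S\cap\Gamma_i$. Taylor expansion of the equations of $X$ gives $|\xi_0\cdot(x'-x_0)|=O(|x'-x_0|^2)$ for $x'\in X(F)$ near $x_0$. So for $(x',\xi')\in C(z)\cap\Gamma_i$,
$$
|\lambda\xi_0\cdot(x'-x_0)|=O(q^{m-2r}),
$$
which is less than $1$ for large $\lambda$. Hence $C(z)$ is good, and $c_{C(z)}\ne0$. By orthogonality, $u(\overline{\phi_z})\ne0$.

Now fix any chart ball $U\ni x_0$ and any neighborhood $V$ of $\xi_0$ in $F^{I(x_0)}$. For large $\lambda$, the function $\overline{\phi_z}$ is the average of the functions $\one_U(v)\psi(\eta\cdot(v-x_0))$ over $\eta\in(\lambda\xi_0+B_{1-r})\cap F^{I(x_0)}$, and these $\eta$ lie in $\lambda V$. So $\cF(\one_Uu)$ does not vanish on $\lambda V$. Therefore $(x_0,\xi_0)\in\WF_\Lambda(u)$.
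\end{proof}

\section{Limits of the results}\label{sec:ex}

\subsection{}
The first two examples concern the integers $N$ and $M$ in Theorem \ref{thm:main}.

\begin{example}[The dilation is needed]
Let $F=\QQ_p$ and $\varpi=p$. Let $u$ be given by the characteristic function of
$$
\{x\ne0\mid\ac_p(x)=1\}=\bigcup_{k\in\ZZ}p^k(1+p^2\ZZ_p).
$$
For $z_k=(p^k,p^{-k-1})$ one finds $\widehat u(z_k,k+1)=p^{-k-2}\psi(1/p)\ne0$. On the cell $z_k+\Pi_{k+1}$ one has $|x\xi|=p$.

On the other hand, at the points of any $L(f)_{F,y}$ with $x$ small and nonzero, $\xi=-t'(x)$ for one of finitely many Puiseux series $t(x)$. The series $xt'(x)$ has no constant term, so its norm tends to $0$ or to $\infty$ as $x\to0$. Hence $L(f)_{F,y}$ meets the cell $z_k+\Pi_{k+1}$ for only finitely many $k\ge0$. So $u$ is not $1$-concentrated on any $L(\Sigma)_{F,y}$.
\end{example}

\begin{example}[Small characteristic]
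Let $F=\FF_p((\varpi))$, and let $u$ be the Haar measure of the closed subgroup $G=\FF_p((\varpi^p))$ of $p$-th powers, normalized by $u(\one_\cO)=1$. A ball of valuative radius $r$ has measure $p^{-\lceil r/p\rceil}$ if it contains a $p$-th power, and $0$ otherwise. This is given by a formula of $\cCexp$-class, depending on $p$.

We have $\widehat u((x,\xi),r)\ne0$ for all $r$, all $x\in G$, and all $\xi$ in the annihilator of $G$, which is unbounded. So $\WF_{F^\times}(u)$ contains $G\times F^\times$, which is Zariski dense in the plane. But $L(\Sigma)_{F,y}^\infty$ always lies in a curve. By Lemma \ref{lem:cone}, the conclusion of Theorem \ref{thm:main} fails for this field.
\end{example}

\subsection{}
The lattices $\Pi_r$ are the diagonal ones among the self-dual lattices of the symplectic space $F^{2n}$. It is natural to hope that one Lagrangian variety serves for all self-dual lattices. This fails already for $n=1$. There, a ball $x_0+B_r$ and a quadratic polynomial $h$ determine a test function $\one_{x_0+B_r}\psi(h)$ and a \emph{tilted cell}
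$$
\{(x,\xi)\mid x\in x_0+B_r,\ \xi-h'(x)\in B_{1-r}\}.
$$
For linear $h$ this is an ordinary cell.

\begin{example}[Tilted cells]
Let $u$ be the function $\psi(x^3)$, and let $\Sigma$ be any finite set of systems without parameters. We show that, for all large $p$, some tilted cell in $\QQ_p^2$ misses $L(\Sigma)$ although $u$ is nonzero on its test function.

Put $\zeta=\xi+3x^2$. In characteristic zero, $L(\Sigma)$ lies in a curve $R(x,\zeta)=0$ with $R\in\ZZ[x,\zeta]$ nonzero. Let $R_0(\zeta)$ be the leading coefficient of $R$ as a polynomial in $x$. By Weil's bound for character sums, for large $p$ there is $\eta\in\ZZ_p^\times$ such that $(c-\eta)/3$ is a non-square in $\FF_p$ for every root $c\in\FF_p$ of $R_0$.

Take $x_0=1/p$, $r=0$, $s=x-x_0$ and $h=s^3+\eta s-x^3$, which is quadratic. On the tilted cell, $|x|=p$ and $\zeta\equiv3s^2+\eta$ modulo $p$. So $R_0(\zeta)$ is a unit there, and $R(x,\zeta)\ne0$. The value of $u$ on the test function is $p^{-1}\sum_{s\in\FF_p}\psi(s^3+\eta s)$. This vanishes only if $s\mapsto s^3+\eta s$ permutes $\FF_p$. For $p\ge5$ it does not, because the conic $s^2+ss'+s'^2=-\eta$ has at least $p-1$ points, of which at most two satisfy $s=s'$.
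\end{example}

Theorem \ref{thm:main}, applied to the family $\psi(h)u$, does control tilted cells, but by a variety that depends on $h$. We do not know whether a single variety suffices for all self-dual lattices if its points over an algebraic closure of $F$ are allowed.

\subsection{}
Finally, zero loci cannot be replaced by definable sets in \cite[Theorem 3.4.1]{CHLR}, even for push-forwards of smooth distributions under polynomial maps.

\begin{example}[A non-definable wave front set]
Let $F$ be any $p$-adic field, and consider
$$
f:F^7\to F^3,\qquad f(a,b,c)=(a_1a_2a_3,\ b_1b_2,\ c_1c_2).
$$
Let $\varphi$ be the Schwartz-Bruhat function
$$
\varphi=\big(\one_{\cO^3}\otimes\one_{\cO\times\cO^\times}-\one_{\cO\times\cO^\times\times\cO^\times}\otimes\one_{\cO^2}\big)\otimes\one_{\cO^2}.
$$
Under the product of $k$ coordinates, Haar measure on $\cO^k$ pushes forward to the density $(1-q^{-1})^{k-1}\binom{\ord x+k-1}{k-1}$ on $\cO$. Haar measure on $\cO\times(\cO^\times)^{k-1}$ pushes forward to the constant density $(1-q^{-1})^{k-1}$. So the push-forward of $\varphi$ under $f$ has density
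$$
(1-q^{-1})^4\left(\binom{\ord x_1+2}{2}-(\ord x_2+1)\right)(\ord x_3+1)
$$
on $\cO^3$. For nonzero $x_1,x_2\in\cO$, it is smooth at $(x_1,x_2,0)$ exactly when $\ord x_2+1=\binom{\ord x_1+2}{2}$. This is not a Presburger condition. Hence the singular support is not definable, and neither is the wave front set, which projects onto it.
\end{example}

\end{document}
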